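\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\sla}[1]{{\not\! #1}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\begin{document}

\begin{center}
{\large\bf Equations of Motion beyond First Order}\\[1mm]
{\large\bf and the Operators That Can Be Dropped\\ from an Effective Lagrangian}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent
An operator which vanishes by the classical equations of motion (EOM) may be dropped from an effective Lagrangian at first order. We ask when this remains true at higher orders. For dimensionally regularized gauge theories we prove that the contact terms left behind by the EOM of the bosons cannot cancel, whatever the number of fields and derivatives. If the operator enters at order $g^m$, dropping it is correct through order $g^{2m-1}$ at any number of loops, and changes a tree amplitude at order $g^{2m}$. The only exceptions are operators quadratic in the EOM, non-derivative shifts of scalar fields, and operators dominated by the EOM of the fermions. Each exception is needed. For Yang--Mills theory, with or without a Higgs doublet, it follows that an operator can be dropped to all orders if and only if it is quadratic in the EOM. For operators with three fields, such as the gluonic penguin, the change is visible in four-dimensional two-body scattering.
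\end{abstract}

\section{Introduction}

Matching and renormalization produce effective Lagrangians with many more operators than are needed to describe scattering. The quickest way to shorten such a Lagrangian is to drop every operator that vanishes by the classical equations of motion (EOM). At first order in the effective interactions this is legitimate, also inside loops \cite{Pol,Georgi,Arzt}. Simma \cite{Simma} showed that one may even use the `naive' EOM, without gauge-fixing and ghost terms, and may do so before the renormalization group evolution.

Beyond first order, an inverse propagator in one such operator can cancel a line which ends on a second one. Ref.~\cite{Simma} gives a procedure for constructing the resulting contact terms, and an example in which they change an amplitude. The same terms are generated when the operator is removed by a field redefinition \cite{Arzt,CPV}. They are the reason why it is not enough to include higher-order terms in the EOM, as in ref.~\cite{BTV}, and their size has been proposed as a measure of the truncation error \cite{AENR}.

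Contact terms are not always present. Anselmi \cite{Ans} proved that an operator which is {\it quadratic} in the EOM can be removed to all orders without changing anything else. The closest result in the opposite direction is due to Criado and P\'erez-Victoria \cite{CPV}. They showed that exact redundancy requires the leading contact term itself to vanish by the EOM, and argued that this fails for a generic operator. Their argument does not decide the question for a given operator. The contact amplitude is a sum over crossed channels with kinematic factors of both signs, and it can vanish although no single channel does. We shall see that this happens even in QCD.

Here we prove that such cancellations are impossible for the EOM of gauge bosons and scalars, apart from non-derivative shifts of the scalars. No restriction is placed on the number of fields or derivatives, on the gauge group or on the masses. This fixes the exact order at which the use of the EOM fails. For Yang--Mills theory and for the bosonic sector of the standard model it gives the converse of Anselmi's theorem.

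Section~2 contains the statements, labelled (A)--(C), and reduces them to a property (D) of free fields. Section~3 proves (D). In section~4 we turn to four dimensions and to the penguin operator, and give examples of the exceptions. Section~5 discusses what remains open, and the appendix contains the helicity argument used in four dimensions.

\section{Equations of motion}
\subsection{General framework}

We consider gauge fields $A^a_\mu$ of a compact, unbroken group, real scalars $\phi^i$ and Dirac fermions $\psi$, denoted together by $\Phi$. The action is a formal series in the effective coupling $g$,
\[
S=S_0+gS_1+g^2S_2+\cdots .
\]
$S_0$ is renormalizable by power counting and has canonical kinetic terms. All $S_n$ are real, local, gauge-invariant polynomials without linear terms. Gauge-fixing and ghost terms are not included in $S$, so $E=\delta S/\delta\Phi$ are the naive EOM. The metric is $(-+\cdots+)$.

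We use the algebra of dimensional regularization. Lorentz indices are contracted with the metric only, and neither Gram-determinant nor Fierz identities are used. On open fermion lines $\gamma_5$ is one more anticommuting matrix. Thus a tree amplitude vanishes if it does so in every sufficiently large integer dimension, separately for each way of joining the fermions into lines. Two actions are {\it on-shell equivalent} if their regularized on-shell amplitudes agree.\footnote{Statements about loops presuppose, as usual, that the regularization respects gauge invariance. The results on inequivalence use tree amplitudes only.}

An operator vanishing by the EOM has the form
\begin{equation}
O=Q\cdot E\equiv\int d^dx\,\sum_\Phi Q^\Phi\,\frac{\delta S}{\delta\Phi}\ ,\qquad Q=gQ_1+g^2Q_2+\cdots,
\end{equation}
with real, local and gauge-covariant $Q_n$. Using the EOM means replacing $S+O$ by $S$. An operator which vanishes only by the EOM of $S_0$ is brought to this form by rearranging the higher orders \cite{Simma}.

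We call $Q$ {\it trivial} if it is of the form
\begin{equation}
T=\delta_\Lambda\Phi+ME\ .
\end{equation}
Here $\delta_\Lambda$ is a gauge transformation with a local, covariant, field-dependent parameter, $M$ is a covariant differential operator with local coefficients, and both are $O(g)$. Then $O=E\cdot ME$ is quadratic in the EOM. We assume throughout that $Q$ is at least bilinear in the fields up to a trivial term. This excludes rescalings and flavour rotations. We therefore write
\begin{equation}
Q=T+Q'\ ,\qquad Q'=g^mQ_m+O(g^{m+1})\ ,\label{split}
\end{equation}
with $Q'$ at least bilinear. From now on $Q_m$ denotes the leading coefficient of $Q'$.

Let $N$ be the largest number of derivatives in any component of $Q_m$, after the covariant derivatives have been expanded. The terms with $N$ derivatives form the {\it principal part} $\hat Q$. It is a polynomial in $\phi$, $\psi$, the abelian field strengths and their derivatives. Its bosonic components define a collection of closed one- and two-forms,
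\begin{equation}
G=\bigl(\partial_\mu\hat Q^i\ ,\ \partial_\mu\hat Q^a_\nu-\partial_\nu\hat Q^a_\mu\bigr)\ ,\qquad
G\cdot G=G^i_\mu G^{i\mu}+\tfrac12G^a_{\mu\nu}G^{a\mu\nu}\ .
\end{equation}
The sign $\approx$ means equality by the free massless field equations.

We use the standard correspondence between operators and their free on-shell form factors (see e.g.\ \cite{HLMM}). An operator is $\approx0$ precisely if its form factors vanish. Every gauge-invariant polynomial form factor belongs to an operator built from field strengths and matter fields.

\subsection{Contact terms to all orders}

The positive statement is a slight extension of the theorem of ref.~\cite{Ans}, and we claim no novelty for it. We need it in the following form.

\medskip\noindent
{\bf (A)} {\it With $Q$ as in eq.~(\ref{split}), $S+O$ is on-shell equivalent to $S+C$, where}
\begin{equation}
C=-\tfrac12\,g^{2m}\,Q_m\cdot S_0''\,Q_m+O(g^{2m+1})\label{C}
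\end{equation}
{\it and $S_0''$ is the second functional derivative of $S_0$. If $Q'=0$, then $C=0$.}
\medskip

For a shift $X$ of the fields, Taylor's formula reads
\[
S[\Phi+X]=S+X\cdot E+X\cdot RX\ ,\qquad R=\int_0^1dt\,(1-t)\,S''[\Phi+tX]\ .
\]
Put $X=Y+WE$, and determine the shift $Y$ and the differential operator $W$ from
\[
Y+2W^TRY=Q'\ ,\qquad W+W^TRW=M\ .
\]
Since $Q'$ and $M$ are $O(g)$, these equations can be solved order by order. The solution is local and covariant, and $Y=g^mQ_m+O(g^{m+1})$. Substitution gives the exact identity
\begin{equation}
S+O=S[\Phi+X]-Y\cdot RY\ .\label{exact}
\end{equation}
Let $C$ be $-Y\cdot RY$, expressed in terms of $\Phi'=\Phi+X$.

We now use the equivalence theorem \cite{KT,Arzt,CPV}. It states that two actions related by a local, covariant redefinition $\Phi'=\Phi+O(g)$, each supplemented by the usual gauge-fixing and ghost terms, have the same dimensionally regularized on-shell amplitudes. The part of $X$ linear in the fields comes from $WE$ and vanishes on shell, so it does not rotate the external states. This proves (A).

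\subsection{The order at which the EOM fail}

By (A), the EOM may be used through order $g^{2m-1}$. Our main result is that they may not be used any further.

\medskip\noindent
{\bf (B)} {\it Suppose that $G\not\approx0$, and that $G$ is not $\approx\partial_\mu f^i(\phi)$ with functions $f^i$ of the undifferentiated scalars. Then $S+O$ and $S$ have different tree amplitudes at order $g^{2m}$.}
\medskip

It rests on the following fact, which is proved in section~3.

\medskip\noindent
{\bf (D)} {\it Let $G\not\approx0$ be a finite collection of real closed one- and two-forms, built covariantly from free massless fields. Let every term be at least bilinear and contain the same number $n$ of derivatives. If $n\ge2$, or if $G$ contains fermions on shell, then some on-shell contact amplitude of $\int G\cdot G$ is non-zero.}
\medskip

To deduce (B), note that the only terms in $S_0$ with two derivatives are the kinetic terms of the bosons. Hence
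\[
-\tfrac12\,Q_m\cdot S_0''\,Q_m=\tfrac12\int G\cdot G+(\mbox{terms with at most $2N+1$ derivatives})\ .
\]
At order $g^{2m}$ the difference of the amplitudes is a single insertion of this operator in the tree diagrams of $S_0$.

The hypotheses of (D) hold with $n=N+1$. Choose massless momenta $p_i$ for which the contact amplitude is non-zero. There are at least four legs. After a small deformation into additional directions, no sum of momenta that can flow through an internal line is null.

Now use the massive momenta $\lambda p_i+w_i$. The $w_i$ lie in further directions and satisfy $w_i^2=-m_i^2$ and $\sum w_i=0$. Keep the polarizations fixed, and normalize the spinors so that they tend to the massless ones for $\lambda\to\infty$. In any diagram, pair each vertex of $S_0$ with the propagator leading from it towards the insertion. In a covariant gauge each pair is $O(1/\lambda)$. The coefficient of $\lambda^{2N+2}$ in the amplitude is therefore the contact amplitude of $\frac12G\cdot G$, which is non-zero. This proves (B).

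\subsection{Classification of the operators}

If $G\approx0$, the decomposition (\ref{split}) can be improved. In that case $\hat Q^i\approx0$. The form factor of $\hat Q^a_\mu$, for legs with momenta $p_i$ and polarizations $\varepsilon_i$, is
\[
\sum_i a_i\,p_{i\mu}+\sum_i b_i\,\varepsilon_{i\mu}\ ,
\]
plus terms in which $\mu$ sits on a Dirac matrix. These structures are linearly independent, and the wedge product with $\sum p_i$ vanishes. So only the $a_i$ survive, and they are all equal. Hence $\hat Q^a_\mu\approx\partial_\mu\Lambda^a$, where $\Lambda$ has $N-1$ derivatives.

We make these relations covariant and move the corresponding term $g^m(\delta_\Lambda\Phi+ME)$ into $T$. The interaction and mass terms in the EOM of $S_0$ have fewer derivatives than the free massless ones, so this removes the bosonic components of $\hat Q$. Fermionic components which are $\approx0$ are removed in the same way. Otherwise, only terms with fewer derivatives or of higher order in $g$ are changed, and $Q'$ stays at least bilinear.

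We repeat this step, lowering $N$ until $Q_m=0$ and then passing to the next order. If the process never stops, $Q$ is trivial as a formal series. If it stops, one of three cases holds:
\begin{enumerate}
\item[1.] The hypotheses of (B) are satisfied.
\item[2.] $N=0$, and the bosonic components of $Q_m$ are $f^i(\phi)\neq0$, a non-derivative shift of the scalars.
\item[3.] The fermionic components of $Q_m$ have more derivatives than the bosonic ones.
\end{enumerate}

In case 2 there is still a strong restriction. Suppose that the tree amplitudes agree at order $g^{2m}$. By the limit of subsection~2.3, the contact amplitudes of $(\partial f)^2$ vanish. Replace $f$ by its homogeneous part of lowest degree $k$. In the $2k$-point amplitude, send all but four momenta to zero [see (b) in subsection~3.1]. This leaves
\[
s\,f_{,ab}\cdot f_{,cd}+t\,f_{,ac}\cdot f_{,bd}+u\,f_{,ad}\cdot f_{,bc}=0\qquad\mbox{for }s+t+u=0\ ,
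\]
where the commas denote derivatives with respect to the scalars. Therefore
\begin{equation}
f_{,ab}\cdot f_{,cd}=f_{,ac}\cdot f_{,bd}\ .\label{gauss}
\end{equation}
This has the form of the Gauss equation for a flat submanifold.

For one Higgs doublet $\phi$ of $SU(2)\times U(1)$, covariance requires $f=\kappa\,|\phi|^{2j}\phi$ with $\kappa\in\C$ and $j\ge1$. Let $e_1,e_2$ be real orthonormal directions in field space. At $\phi=e_1$ and for $\kappa=1$,
\[
f_{,11}=2j(2j+1)\,e_1\ ,\qquad f_{,22}=2j\,e_1\ ,\qquad f_{,12}=2j\,e_2\ .
\]
In general, then, $f_{,11}\cdot f_{,22}-f_{,12}\cdot f_{,12}=8j^3|\kappa|^2\ne0$, and eq.~(\ref{gauss}) fails. Together with (A) and (B) this gives a complete answer for these theories.

\medskip\noindent
{\bf (C)} {\it In a gauge theory without fermions, whose scalars are absent or form one Higgs doublet, the following are equivalent:
\begin{enumerate}
\item[(i)] $S+O$ and $S$ have the same tree amplitudes to all orders in $g$;
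\item[(ii)] they are on-shell equivalent to all orders in $g$ and in the number of loops;
\item[(iii)] $O$ is quadratic in the EOM.
\end{enumerate}
If these conditions fail, the first discrepancy is of order $g^{2m}$, where $m$ is the order at which the above process stops. For any other scalar content the same holds, unless the process stops in case~2 with a solution of eq.~(\ref{gauss}).}
\medskip

In particular, for $S=S_0$ and $Q=gQ_1$ the process generates no higher orders. Agreement of the tree amplitudes at order $g^2$ then implies agreement to all orders.

\section{Absence of cancellations among contact terms}

To prove (D), we assume that all contact amplitudes vanish and derive a contradiction. We first dispose of the fermions. We then pass to a theory of scalars with connected form factors, take all but four legs soft, and examine the remaining four-point amplitude.

\subsection{Form factors}

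We use plane waves $e^{p\cdot x}$ with complex null $p$, so that $\partial\to p$. Let $G(I)$ be the form factor for a set $I$ of legs, and $P_I$ their total momentum. Closedness and our assumption read
\begin{equation}
P_I\wedge G(I)=0\ ,\qquad\sum_IG(I)\cdot G(I^c)=0\quad\mbox{for }\sum_ip_i=0\ .\label{hyp}
\end{equation}
For bosons, $G(I)$ is a real combination of {\it monomials}. A monomial is a product of factors $p_i\cdot p_j$, $\varepsilon_i\cdot p_j$, $\varepsilon_i\cdot\varepsilon_j$ with $i\ne j$, times one free vector or a wedge product of two. The monomials are linearly independent. Equation~(\ref{hyp}) does not refer to the signature, which we may choose whenever we need positivity.

The tensors $p^{\otimes l}$ with null $p$ span the traceless symmetric tensors. An identity linear in $p^{\otimes l}$ therefore holds for any such tensor. We also need three elementary facts.

(a) {\it Integration.} Let a multilinear amplitude be polynomial in the unconstrained momenta $y_i\in\C^D$ of at least one leg. Let the other legs be fixed plane waves with momenta in $\C^D$. If the amplitude vanishes at zero total momentum, it is a total divergence; to see this, take the total momentum as a variable in place of one $y_i$. Its integral over Euclidean $\R^D$ thus vanishes when the unconstrained legs are replaced by smooth functions of compact support. We shall sum the other legs into a real background, i.e.\ a finite real sum of plane waves.

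(b) {\it Soft limit.} Let a polynomial in null momenta vanish when their sum is zero and $p_1\wedge p_2\ne0$. Then its part of lowest degree in the last momentum vanishes when the {\it other} momenta sum to zero and $p_1\wedge p_2\neq0$. Indeed, $p_1^\perp+p_2^\perp$ is the whole space. By the implicit function theorem, small changes of $p_1$ and $p_2$ on the null cone can absorb any small momentum.

(c) {\it Additional directions.} For three or more legs there are complex vectors $w_i$, orthogonal to everything else, with prescribed squares and $\sum w_i=0$. It suffices to choose a Gram matrix with the given diagonal and vanishing row sums.

\subsection{Fermions}

Write $G$ as a real polynomial in the bosons and in hermitian tensors formed from the bilinears $\partial^\alpha\bar\psi\,\Gamma\,\partial^\beta\psi$. Here $\Gamma$ is an antisymmetrized product of Dirac matrices, possibly with $\gamma_5$. Without Fierz identities, each fermion line acts as a single commuting leg. Its states are the solutions of the linear relations which the Dirac equation imposes on these tensors. The relations have real coefficients and involve only the metric. They can therefore be read in Euclidean signature, where the complex conjugate of a state is again a state.

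Suppose that $G$ contains fermions on shell. Let $G_l\not\approx0$ be its part with the largest number $l$ of lines. Only $G_l$ enters the amplitudes with $2l$ lines. Choose legs for which $G_l\ne0$, with momenta and polarizations in $\C^D$, and with total momentum $P_0\ne0$ on each line.

We embed each line in a family which is polynomial in its total momentum $P\in\C^D$. If its momenta are $P_0/2\pm q_0$, then $q_0\cdot P_0=0$, so $q_0=\omega P_0$ for some antisymmetric $\omega$. Take null vectors $\ell,\bar\ell$ orthogonal to $\C^D$ with $\ell\cdot\bar\ell=1$, and put
\[
p_\pm=\frac P2\pm\Bigl(\omega P+\tau\ell-\frac{P^2+4(\omega P)^2}{8\tau}\,\bar\ell\Bigr)\ .
\]
Both momenta are null. For the spinors take $\sla p_+\eta$ and $\bar\eta'\sla p_-$, with $\eta,\bar\eta'$ fixed so as to give the original spinors at the original momenta. At $P=P_0$ the last term in $p_\pm$ vanishes, and the original state is recovered for $\tau\to0$. We fix $\tau$ so small that $G_l$ is still non-zero.

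On the family of line number $\kappa$, each bilinear tensor takes a polynomial value $b_\kappa(P)$. Assign to this tensor the real function ${\rm Re}\sum_\kappa b_\kappa(\partial)\sigma_\kappa(x)$, with arbitrary complex $\sigma_\kappa$ of compact support in $\R^D$. Assign any real background to the bosons. Then $G_l$ is real and has compact support, and (a) gives
\[
\int_{\R^D}G_l\cdot G_l=0\ .
\]
The integrand is a sum of squares, so $G_l=0$. But the derivatives of $\sigma_\kappa$ and $\bar\sigma_\kappa$ at a point are arbitrary. Hence $G_l$ vanishes on the chosen legs, which is a contradiction.

From now on $G$ is bosonic and $n\ge2$. We keep only its non-vanishing part with the smallest number $k\geq2$ of fields, since this part alone determines the $2k$-point amplitude.

\subsection{Reduction to connected monomials}

Suppose first that no monomial contains a factor $p_i\cdot p_j$. For a gauge leg, $G$ vanishes under $\varepsilon_i\to p_i$. This substitution maps the monomials containing some $\varepsilon_i\cdot p_j$ injectively to monomials containing $p_i\cdot p_j$, which arise in no other way. So there are no factors $\varepsilon_i\cdot p_j$. The same reasoning then excludes $\varepsilon_i\cdot\varepsilon_j$. Gauge invariance leaves only $p_i\wedge\varepsilon_i$, which is not closed for $k\ge2$. Thus all legs are scalars, $n=2$, and
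\begin{equation}
G=\omega_{ab}(\phi)\,d\phi^a\wedge d\phi^b\ .\label{skyrme}
\end{equation}
We return to this case in subsection~3.4.

Now suppose that some $p_i\cdot p_j$ occurs. For a monomial $\Gamma$ of $G$ and a non-empty set $U$ of its legs, define
\[
\nu(\Gamma,U)=2\,\#\{\mbox{factors }p_i\cdot p_j\mbox{ with }i,j\in U\}+\#\{\mbox{free }p_i\mbox{ with }i\in U\}\ .
\]
The meaning of $\nu$ is as follows. Put the momenta $y_i$ of the legs outside $U$, and all polarizations, in $\C^D$. For $i\in U$ put
\begin{equation}
p_i=y_i+\lambda z_i+w_i\ ,\qquad z_i^2=0\ ,\qquad w_i^2=-y_i^2\ ,\label{yzw}
\end{equation}
with unconstrained $y_i\in\C^D$, and with the $y$, $z$ and $w$ in mutually orthogonal spaces. Then $\Gamma$ grows like $\lambda^{\nu(\Gamma,U)}$. Its leading coefficient is obtained by replacing the momenta counted in $\nu$ by $z$ and all others by $y$. These coefficients are again linearly independent.

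The leading coefficient of $G$ is annihilated by $(\sum_Uz_i)\wedge$. Consequently,
\begin{equation}
\mbox{\it the leading coefficient has no component with all indices along $\C^D$.}\label{noy}
\end{equation}

Let $\rho$ be the largest value of $\nu(\Gamma,U)/|U|$ over all species of legs, all components of $G$, and all $\Gamma$ and $U$. Let $v$ be the smallest $|U|$ for which it is attained.\footnote{This is the choice of a smallest densest subgraph, familiar from the theory of random graphs \cite{ER}.} Apply (\ref{noy}) to a pair $U=\{i,j\}$ for which $p_i\cdot p_j$ occurs. It shows that the largest $\nu$ for this pair is at least 3. Hence $\rho\ge3/2$, and $v\geq2$ because a single leg has $\nu\le1$.

Let $G_*(U)$ be the coefficient of $\lambda^{\rho v}$ for $|U|=v$. It is not identically zero. Each of its monomials is {\it connected} when viewed as a graph on $U$ with edges $z_i\cdot z_j$. Otherwise $\nu$ would be the sum of its values on two smaller sets, each below $\rho$ times the size of the set.

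In eq.~(\ref{hyp}) we now give $2v$ legs the momenta (\ref{yzw}), with $\sum z_i=0$ and, by (c), $\sum w_i=0$. For the gauge legs among them we take $\varepsilon_i=\omega_iy_i$ with antisymmetric $\omega_i$. This covers all polarizations transverse to $y_i\neq0$ and is polynomial in $y_i$.

Consider the coefficient of $\lambda^{2\rho v}$, the highest possible power. A term with $u$ of these legs in one factor and $2v-u$ in the other contributes only if both factors attain the density $\rho$. The values $0<u<v$ are excluded by the choice of $v$. For $u=0$ one factor has all its indices along $\C^D$, and the term vanishes by (\ref{noy}). Only $u=v$ remains.

Next we apply (a). We sum the other $2k-2v$ legs into a real background. For the $2v$ legs we choose from a finite list of real profiles of compact support, each belonging to one species, and we regard the label of the profile as a flavour index. The result is
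\[
\int_{\R^D}d^Dx\ \sum_{|U|=v}G_*(x;U)\cdot G_*(x;U^c)=0\qquad\mbox{for }\sum z_i=0\ .
\]
The profiles and the background can be chosen so that $G_*\not\equiv0$, since their derivatives at a point are arbitrary, apart from the field equations of the background.

For each $x$, and each value of a possible index along $\R^D$, $G_*$ is a real closed one- or two-form in the $z$-space. It is the form factor of $v$ massless scalars with momenta $z_i$. These forms lie in a finite-dimensional space, so the integral can be rewritten as a finite sum of squares of linear combinations of them. We have thus obtained a new non-zero solution of eq.~(\ref{hyp}), which contains only scalars and only connected monomials.

\subsection{Soft limits}

We again write $G$, $k$ and $p_i$ for this solution, or for the one in eq.~(\ref{skyrme}). For each monomial, list its degrees in the $k$ momenta in increasing order, counting the free momenta as well. Let $d_1\le\dots\le d_k$ be the lexicographically smallest list. Put $r=d_{k-1}$, let $j$ be the number of entries below $r$, and put $k'=k-j\ge2$.

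Regard $G$ as a polynomial in the traceless tensors $\partial^l\phi$. Let $H$ be the sum of those terms whose factors with $l<r$ have exactly the orders $d_1,\dots,d_j$. We treat these factors as constants. Then $H$ contains $k'$ dynamical fields, each with at least $r$ derivatives, and $r(k'-1)+d_k$ derivatives act on them in all. Now add a constant tensor $c$ to $\partial^r\phi$, and let $H_u$ be the part of degree $u$ in the dynamical fields. By construction $H_2\ne0$.

Apply (b) to $2k-4$ legs in turn, extracting the degrees
\[
d_1,\,d_1,\,d_2,\,d_2,\,\dots,\,d_{k-2},\,d_{k-2}\ .
\]
At each stage no lower degree is available, since no monomial has a list smaller than $(d_i)$. For the same reason, a product of two monomials contributes only if both belong to $H$. Replacing the tensors of the soft legs by the constants, we find
\begin{equation}
\sum_{I\subset\{1,2,3,4\}}H_{|I|}(I)\cdot H_{4-|I|}(I^c)=0\qquad\mbox{for }p_1+\dots+p_4=0\ ,\quad p_1\wedge p_2\ne0\ .\label{four}
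\end{equation}
Extracting the lowest degrees from $P\wedge G=0$ shows that $H$ and the $H_u$ with $u\geq1$ are closed.

We claim that only the terms with $|I|=2$ survive in eq.~(\ref{four}). For $k'=2$ this is clear, because $H_3=H_4=0$. Let $k'\ge3$.

If $d_k=r$, then $H$ is homogeneous in each momentum separately. Closedness then gives $p_i\wedge H=0$ for three independent vectors, which is impossible for a non-zero one- or two-form. So $d_k>r$, and therefore $H_0=0$.

By closedness $H_1(p)=p\wedge b(p)$, and the factor $H_3$ which multiplies it in eq.~(\ref{four}) has the form $p\wedge b'$. For one-forms the product is proportional to $p^2=0$. For two-forms it is $-(p\cdot b)(p\cdot b')$. It remains to show that $p\cdot b=0$.

To this end put $p_1=-p_3=p$ and $p_2=-p_4=\tau q$, with equal flavours in each pair. The lowest order, $\tau^{2r}$, of eq.~(\ref{four}) is the second derivative of $H_1(p)\cdot H_1(-p)$ with respect to $c$ in the direction $q^{\otimes r}$. Since $H_1$ is homogeneous in $p$, this product is, up to a sign,
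\[
\Sigma(c)=\sum(p\cdot b)^2\ ,
\]
summed over the two-forms. Take all data real, in Lorentzian signature. Then $\Sigma$ is non-negative and affine along $q^{\otimes r}$, and hence constant along it. These directions, for all flavours, span the space of the $c$'s. So $\Sigma$ is independent of $c$. It is also homogeneous of positive degree in $c$, and therefore zero. Thus $H_1(p)$ contracted with $p$ vanishes for real data, and, being a polynomial, for complex data as well. We arrive at
\begin{equation}
H_2(1,2)\cdot H_2(3,4)+H_2(1,4)\cdot H_2(3,2)+H_2(1,3)\cdot H_2(2,4)=0\ .\label{stu}
\end{equation}

\subsection{The four-point amplitude}

Let all constants be real tensors on Euclidean $\R^D$. Use the momenta (\ref{yzw}) with real $y_1=-y_3=y$ and $y_2=-y_4=y'$. Give legs 1 and 3 the flavour $a$, and legs 2 and 4 the flavour $b$. The invariants $s=z_1\cdot z_2$, $t=z_1\cdot z_3$ and $u=z_1\cdot z_4$ are arbitrary, except that $s+t+u=0$.

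Take the highest power of $\lambda$ that occurs in any component of $H_2$. By closedness and (\ref{noy}), its coefficient is
\[
s^l\,\alpha_{ab}(y_1,y_2)\;z_1\wedge z_2\qquad\mbox{or}\qquad s^l\,(z_1+z_2)\wedge\beta_{ab}(y_1,y_2)\ ,
\]
according as the power is even or odd. Each component of $\beta$ is a scalar or a vector in $\R^D$. The coefficient is real, non-zero for large $D$, and satisfies eq.~(\ref{stu}). Since $H_2$ is homogeneous, reversing both arguments of $\alpha$ or $\beta$ gives a common overall sign.

In the even case put $t=0$. The last term of eq.~(\ref{stu}) is proportional to $s^2-u^2$ and drops out. The first two give
\[
s^{2l+2}\bigl(|\alpha_{ab}(y,y')|^2+|\alpha_{ab}(y,-y')|^2\bigr)=0\ ,
\]
a contradiction. This disposes in particular of eq.~(\ref{skyrme}), for which $H_2\propto p_1\wedge p_2$.

In the odd case eq.~(\ref{stu}) becomes
\[
s^{2l+1}|\beta_{ab}(y,y')|^2+u^{2l+1}|\beta_{ab}(y,-y')|^2\pm t^{2l+1}\beta_{aa}(y,-y)\cdot\beta_{bb}(y',-y')=0\ .
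\]
For $l\ge1$ the three powers are linearly independent on $s+t+u=0$, and so $\beta=0$. For $l=0$ the three coefficients must be equal, and in particular
\begin{equation}
|\beta_{ab}(y,y')|^2=\pm\,\beta_{aa}(y,-y)\cdot\beta_{bb}(y',-y')\ .\label{cut}
\end{equation}

Here connectedness is needed. Represent each term as a graph whose vertices are the constant tensors and whose leaves are the factors $y$ and $y'$. Non-isomorphic labelled graphs of this kind are linearly independent for large $D$. This follows from the independence of the monomials, once the tensors are replaced by powers of distinct null vectors.

For $l=0$ there is no factor $p_1\cdot p_2$ in $H_2$. As the monomials of $G$ are connected, every graph in $\beta_{ab}(y,y')$ contains a path from a leaf $y$ to a leaf $y'$. Every graph on the left of eq.~(\ref{cut}) therefore contains two such paths with no edge in common. In a graph on the right, the $y$'s are separated from the $y'$'s by cutting at most one edge, the one formed by the dot product. The two sides have no graph in common, so both vanish. Hence $\beta=0$ again, and (D) is proved.

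\section{Penguins and other examples}
\subsection{Four dimensions}

The amplitude found in section~3 might vanish when all vectors are restricted to four dimensions. For operators with three fields this does not happen, and (B) can be sharpened as follows.

\medskip\noindent
{\bf (B$'$)} {\it Suppose that the bilinear part of $G$ is non-zero on shell in four dimensions, and is not the gradient of a non-derivative function of the scalars. Then a four-dimensional $2\to2$ tree amplitude changes at order $g^{2m}$.}
\medskip

The proof is given in the appendix. The standard example is the gluonic penguin of ref.~\cite{Simma}. Here $S$ is the QCD action, with field strength $F$ and coupling $g_s$, and
\[
Q=gV\ ,\qquad V^a_\nu=\bar s\gamma_\nu L\,T^ab+{\rm h.c.}
\]
Then $O$ is the difference between $gV^{a\nu}(D^\mu F_{\mu\nu})^a$ and the four-quark operator which replaces it.

Since $V$ contains no gluon, eq.~(\ref{exact}) terminates. Let $S^{(n)}$ be the term of order $V^n$ in $S[A+V]$. In terms of $A'=A+gV$ one has $S+O=\sum_n(-g)^n(1-n)S^{(n)}$, that is,
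\[
C=\int\Bigl[g^2\bigl(\tfrac14(DV)^2+\tfrac12g_s\,F K\bigr)-g^3g_s\,(DV)K+\tfrac34\,g^4g_s^2\,K^2\Bigr]\ .
\]
Here $(DV)_{\mu\nu}=D_\mu V_\nu-D_\nu V_\mu$ and $K^a_{\mu\nu}=f^{abc}V^b_\mu V^c_\nu$, and all indices are contracted.

By (B$'$), the first term changes four-quark scattering. The same holds for any quark bilinear $V$, with any flavour structure and any number of derivatives, whose principal part has a non-zero curl on shell in four dimensions. No choice of the coefficients can produce a cancellation.

\subsection{Exceptions}

Cases 2 and 3 of subsection~2.4 do contain operators which can be dropped to all orders without being quadratic in the EOM. To recognize this, note that the variational derivative of $E\cdot ME$ vanishes on shell.

For a free massless scalar take $O=g\int\phi^2\partial^2\phi$. Then
\[
S+O=-\tfrac12\int(1+4g\phi)(\partial\phi)^2
\]
is free after a change of variable. Yet $\delta O/\delta\phi$ equals $2g(\partial\phi)^2\ne0$ on shell.

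In QCD let $h$ be any real gauge-invariant scalar, for instance $F^2$. Let ${\cal L}_q$ be the hermitian Dirac Lagrangian of one quark, including its mass term, and take $O=g\int h\,{\cal L}_q$. This corresponds to $Q^q=\frac12ghq$. The rescaling $q\to(1+gh)^{-1/2}q$ removes $O$ exactly, because the derivatives of a real factor cancel in ${\cal L}_q$. On shell, however, $\delta O/\delta\bar q$ is proportional to $\gamma^\mu q\,\partial_\mu h\neq0$. So being quadratic in the EOM is not necessary for exact redundancy in general.

Finally, (B) needs some condition on the dimension. For $Q=g(\partial\phi)^2$ the contact amplitude of a massless scalar is proportional to $stu$, which vanishes in two dimensions. For a scalar shifted by $g(\bar\psi\psi)^4$, with a single Dirac field $\psi$, the contact term vanishes in four dimensions by the Pauli principle.

\section{Discussion}

Ref.~\cite{Simma} establishes that the naive EOM may be used at first order, and that contact terms must in general be added at higher orders. We have replaced `in general' by a criterion. After trivial terms have been removed, one inspects the leading coefficient of $Q$. Unless it is a non-derivative shift of scalars or is dominated by its fermionic components, the EOM fail at exactly twice its order. In the theories of statement (C), this solves the condition of Criado and P\'erez-Victoria \cite{CPV} completely. Its only solutions are the operators of Anselmi's theorem \cite{Ans}.

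The gauge-fixing and ghost terms play no part in the criterion, because eq.~(\ref{exact}) is an identity between gauge-invariant actions. If the gauge-fixed EOM of the gluons are used instead, $S_0''$ in eq.~(\ref{C}) includes the gauge-fixing term. In a covariant gauge this adds $g^{2m}(\partial\cdot Q_m)^2/2\xi$ to the contact Lagrangian. The naive EOM are thus also the convenient ones beyond first order.

Forward kinematics is borrowed from the study of positivity bounds \cite{Adams,CRS}, although no dispersion relation or ultraviolet completion is used here. Forward positivity alone would not suffice. Already for $Q=g(\partial\phi)^2$ the forward amplitude vanishes, and with more legs there are crossed terms which are not squares. The reductions of subsections~3.3 and 3.4 serve to isolate a four-point amplitude in which these terms can be controlled.

Two questions are not settled here. We have not classified the exactly redundant operators within cases 2 and 3. Case 3 includes purely longitudinal shifts of the gluon field, which by gauge invariance vanish by the EOM of the quarks. Also, when the principal part has three or more fields, (B) is a statement about dimensionally regularized amplitudes. We do not know whether it holds for all purely bosonic operators in strictly four dimensions.

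\section*{Appendix: Two-body scattering in four dimensions}

We prove (B$'$). As in subsection~2.3, the high-energy limit reduces the problem to the massless contact amplitude. Choose two particles of helicities $h_1,h_2$ with $G(1,2)\ne0$; if $N=0$, choose fermions. They are both bosons or both fermions. The amplitude ${\cal M}$ for $1\,2\to1\,2$ is homogeneous in the Mandelstam variables, of degree $a=N+1$ for bosons and $a=N+2$ for fermions. Thus $a\ge2$.

In the centre-of-mass frame of a channel, the one-forms in $G$ carry spin 0. The two-forms have only components $G_{0i}$ and carry spin 1. Both contribute to $G\cdot G$ with the same sign. By the helicity expansion \cite{JW}, the $s$-channel term is therefore, up to an overall constant,
\[
s^a\bigl[\alpha_0+\alpha_1\,d^1_{\mu\mu}(\theta)\bigr]\ ,\qquad\alpha_0,\alpha_1\ge0\ ,\qquad\mu=h_1-h_2\ ,
\]
with $d^1_{00}=1+2t/s$ and $d^1_{11}=1+t/s$. Here $\alpha_0=0$ unless $\mu=0$, and $\alpha_1=0$ unless $|\mu|\le1$.

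The $u$-channel term is obtained by crossing from the process $1\,\bar2\to1\,\bar2$. It has the same form, with $s\to u$ and $\mu\to\mu'=h_1+h_2$. The $t$-channel term is $t^a$ times rotation functions of spin at most one, and so is $O(t^{a-1})$ at fixed $s$. Altogether,
\[
{\cal M}\propto s^a\Bigl(\alpha+\alpha'\frac ts\Bigr)+u^a\Bigl(\beta+\beta'\frac tu\Bigr)+O(t^{a-1})\ ,
\]
with $\alpha>0$ and $\beta\ge0$. For $\mu=0$ we have $\alpha'=2\alpha_1\le2\alpha$, and for $|\mu|=1$ we have $\alpha'=\alpha$. The same holds for $\beta'$ and $\mu'$.

Suppose that ${\cal M}=0$. At $t=0$ this requires $a$ to be odd and $\beta=\alpha$. In particular $a\ge3$, and $|\mu|,|\mu'|\le1$. The terms linear in $t$ then give $\alpha'+\beta'=a\alpha$. Since $\alpha'+\beta'\le4\alpha$, we must have $a=3$, and $\mu$ or $\mu'$ must vanish.

For bosons this means two scalars and $N=2$. A vector formed from two scalars has an odd number of derivatives, so there is no spin-1 term. Then $\alpha'=\beta'=0$, a contradiction.

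For fermions $N=1$, and one of $\mu,\mu'$ is $\pm1$. That channel requires a chirality-preserving vector bilinear. Such a bilinear has an odd number of Dirac matrices, and hence an even number of derivatives. So $\alpha$ or $\beta$ vanishes, which is again a contradiction.

\end{document}
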